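\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\bR{\mathbb R} \def\bC{\mathbb C} \def\bK{\mathbb K}
\def\mS{\mathcal S} \def\mL{\mathcal L} \def\mF{\mathcal F} \def\mC{\mathcal C}
\def\bfH{\mathbf H} \def\bfN{\mathbf N} \def\bfS{\mathbf S}
\def\del{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Explicit toric geometry of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{extremal K\"ahler metrics, toric $4$--orbifolds, Abreu equation}
\subjclass{Primary 53C25; Secondary 58E11}

\begin{abstract}
We solve the Abreu equation in closed form on every convex polygon, for a two-dimensional cone of labelings attached to each vertex. The potential is a finite superposition of potentials of triangles, and its inverse Hessian is algebraic. This carries the explicit theory of Legendre and Apostolov--Calderbank--Gauduchon from quadrilaterals to any number of edges. In particular, every lattice polygon is the moment polygon of infinitely many compact toric orbifolds with an explicit extremal K\"ahler metric. With five or more edges, the cones cannot be enlarged: near them there is no other algebraic solution of bounded degree, and almost every nearby solution is transcendental.
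\end{abstract}

\maketitle

\section{Introduction}

This paper gives explicit extremal K\"ahler metrics on compact toric $4$--orbifolds with arbitrarily large second Betti number. On a toric orbifold, extremality is a fourth order equation for a convex function on the moment polygon. Its classical closed form solutions come from a separation of variables, which leaves room for at most four edges~\cite{Leg,ACG,Pu}. We write down solutions on all convex polygons, and then determine which of their first order deformations remain algebraic.\\

Here is the setting, due to Guillemin, Abreu~\cite{Ab1,Ab2} and Donaldson~\cite{D1}. Let $\Delta\subset\bR^2$ be a compact convex polygon with edges $F_0,\dots,F_{d-1}$, and let $dv=d\mu_1\wedge d\mu_2$. A \textit{labeling} is a choice of inward normals $u_i$ to the $F_i$. It is equivalent to the boundary measure $\nu$ given by $u_i\wedge d\nu=-dv$ on $F_i$, and we use the masses $\nu(F_i)$ to identify the set $\bfN(\Delta)$ of labelings with $\bR^d_{>0}$. A smooth convex function $G$ on $\mathring\Delta$ is a \textit{symplectic potential}, $G\in\mS(\Delta,\nu)$, if $\bfH=(H_{ij})=(\Hess G)^{-1}$ extends smoothly to $\Delta$, is positive definite on $\mathring\Delta$ and along the open edges, and satisfies
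\begin{equation}\label{bc}
\bfH(u_i,\cdot)=0,\qquad d\bfH(u_i,u_i)=2u_i\qquad\text{on }F_i .
\end{equation}
The \textit{extremal affine function} $\zeta_\nu$ is the affine function such that $\int_\Delta\varphi\,\zeta_\nu\,dv=2\int_{\del\Delta}\varphi\,d\nu$ for all affine $\varphi$.

\begin{problem}[\cite{Leg}]\label{pb}
Decide whether the Abreu equation
\begin{equation}\label{abreu}
S(G):=-\sum_{i,j}\frac{\del^2H_{ij}}{\del\mu_i\del\mu_j}=\zeta_\nu
\end{equation}
has a solution $G\in\mS(\Delta,\nu)$, and if so, give a formula for it.
\end{problem}

Donaldson~\cite{D1} conjectured that a solution exists exactly when $(\Delta,\nu)$ is \textit{$K$--stable}. This means that
$\mF_\nu(\varphi)=\int_{\del\Delta}\varphi\,d\nu-\frac12\int_\Delta\varphi\,\zeta_\nu\,dv$
is positive for every convex piecewise affine $\varphi$ which is not affine. He proved this for polygons with $\zeta_\nu$ constant~\cite{D3}. Chen--Li--Sheng~\cite{CLS} treated Delzant polygons on which $\zeta_\nu$ does not vanish along an edge. These proofs give no formula.

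Formulas are known for $d\le4$. On a triangle, Bryant~\cite{Br} and Abreu~\cite{Ab2} found the solution $\frac12\Lambda(a,b,c)$, where $a,b,c$ are suitable affine functions and
\begin{equation}\label{Lambda}
\begin{split}
\Lambda(a,b,c)={}&(b+c-a)\log(b+c-a)+(c+a-b)\log(c+a-b)\\
&+(a+b-c)\log(a+b-c)-(a+b+c)\log(a+b+c).
\end{split}
\end{equation}
On a quadrilateral, the main theorem of Legendre~\cite{Leg} solves Problem~\ref{pb} for a linear family of labelings, those for which $\zeta_\nu$ is equipoised. Apostolov--Calderbank--Gauduchon~\cite{ACG} removed this restriction. In all these cases $\bfH$ is an algebraic function of $\mu$.\\

We introduce linear families of labelings on an arbitrary polygon. Choose a vertex $v_0$, put $n=d-1$, and list the vertices counterclockwise as $v_0,v_1,\dots,v_n,v_{n+1}=v_0$, with $F_i=[v_i,v_{i+1}]$. Let $|\Delta|$ be the area of $\Delta$ and set
\[
B_i=\operatorname{area}\big(\operatorname{conv}(v_0,\dots,v_i)\big)-\tfrac12|\Delta|,\qquad 0\le i\le n+1 .
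\]

\begin{definition}\label{defArea}
For an affine function $\lambda$ with $\lambda(v_0)=0$, put $x_i=\lambda(v_i)$ and let $\nu_\lambda$ be the boundary measure with masses
\[
s_i=\nu_\lambda(F_i)=x_iB_{i+1}-x_{i+1}B_i,\qquad 0\le i\le n .
\]
When $\lambda>0$ on $\Delta\setminus\{v_0\}$, we call $\nu_\lambda$ an \textit{area labeling}.
\end{definition}

We shall see that the $s_i$ are then positive. The area labelings based at $v_0$ form a two-dimensional convex cone. Attach to such a labeling the numbers
\begin{equation}\label{param}
z_i=\frac{2B_i}{x_i},\qquad
m_i=\frac14\left(\frac{x_i-x_{i-1}}{s_{i-1}}+\frac{x_i-x_{i+1}}{s_i}\right),\qquad 1\le i\le n .
\end{equation}
Let $(x,y)$ be the affine coordinates with origin $v_0$ such that $x=\lambda$, $dx\wedge dy=dv$, and $y/x$ takes opposite values on $F_0$ and $F_n$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Delta$ be any convex polygon and $\nu_\lambda$ an area labeling. Then
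\begin{equation}\label{moment}
x=\frac1{\sum_im_i|w-z_i|},\qquad y=-\frac{\sum_im_iz_i|w-z_i|}{\sum_im_i|w-z_i|}
\end{equation}
defines a diffeomorphism from $\{w\in\bC\mid\operatorname{Im}w>0\}$ onto $\mathring\Delta$. The function
\begin{equation}\label{potential}
G=x\sum_{i<j}m_im_j(z_j-z_i)\,\Lambda\big(|w-z_i|,\,|w-z_j|,\,z_j-z_i\big)
\end{equation}
belongs to $\mS(\Delta,\nu_\lambda)$ and solves~\eqref{abreu}, with $\zeta_{\nu_\lambda}=6\lambda$. Its inverse Hessian is algebraic. In particular, $(\Delta,\nu_\lambda)$ is $K$--stable.
\end{theorem}

For $d\le 4$ these solutions are among the known ones, by uniqueness. For $d\ge5$, the passage from~\cite{Leg} to~\cite{ACG} suggests looking for algebraic solutions for all stable labelings, or at least for a larger family containing the area labelings. Neither exists. Say that a solution is \textit{algebraic of degree at most $k$} if each $H_{ij}$ satisfies a nontrivial polynomial relation $P(\mu_1,\mu_2,H_{ij})=0$ of degree at most $k$. Let $\bfS(\Delta)\subset\bfN(\Delta)$ be the open set of labelings for which~\eqref{abreu} has a solution.

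\begin{theorem}\label{rigid}
Let $\Delta$ be a convex polygon with at least five edges and $\nu_\lambda$ an area labeling.
\begin{enumerate}
\item For every $k$, there is a neighborhood of $\nu_\lambda$ in $\bfS(\Delta)$ in which only area labelings can have an algebraic solution of degree at most $k$.
\item In the connected component of $\bfS(\Delta)$ containing $\nu_\lambda$, the labelings with an algebraic solution form a countable union of proper real analytic subsets. In particular, they form a null set.
\end{enumerate}
\end{theorem}

This falls short of a classification of all algebraic solutions. We do not know whether a polygon with $d\ge5$ can have one that is not given by Theorem~\ref{main}.

Theorem~\ref{main} has the following geometric consequence.

\begin{corollary}\label{corOrb}
Every convex lattice polygon is the moment polygon of infinitely many compact toric orbifolds, with pairwise non-proportional labelings, which carry an explicit extremal K\"ahler metric. The second Betti number $d-2$ can be any positive integer.
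\end{corollary}

The local form of our metrics is not new. If $g$ is the K\"ahler metric of~\eqref{potential}, then $x^{-2}g$ is one of the Hermitian Ricci-flat metrics which Tod~\cite{Tod}, following Ward~\cite{Wa}, builds from an axisymmetric harmonic function. Biquard--Gauduchon~\cite{BG} used this ansatz, with any number of poles, to classify toric Hermitian ALF instantons, allowing cone angles. The associated extremal metrics have a cusp along one edge, so they do not satisfy~\eqref{bc}. The ALE case, which is the one occurring here, was studied by Araneda--Lucietti~\cite{AL}, who showed that Eguchi--Hanson is the only smooth example. Li~\cite{Li} related Hermitian ALE instantons to K\"ahler orbifolds whose scalar curvature vanishes at one point. After the projective change of variables of~\cite{AC}, the ansatz becomes a case of Joyce's construction of scalar-flat metrics~\cite{J,CP,D4}.

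What Theorem~\ref{main} adds is that \emph{every} pair $(\Delta,\lambda)$ occurs, with the elementary labels of Definition~\ref{defArea} and the potential~\eqref{potential}, and that~\eqref{bc} holds up to all the vertices. The proof is a direct verification, prepared in Section~\ref{secHalf}, and does not use the results just quoted. Theorem~\ref{rigid} rests on Section~\ref{secDef}. There we reduce the linearized equation to a second order equation on the half-plane. Along a complex characteristic its solution is given by elliptic integrals, which appear as soon as there are four points $z_i$.

\section{Labeled polygons and extremal metrics -- preliminaries}

\subsection{Basic formulas}
We regard $\bfH$ as a symmetric contravariant tensor and put $E=\det\bfH$. Let $D$ be the vector field with components $D_i=\sum_j\del H_{ij}/\del\mu_j$. The cofactor matrix $\bfH/E$ of $\Hess G$ is divergence free, so
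\begin{equation}\label{div}
\begin{gathered}
D=\bfH(d\log E),\qquad S(G)=-\dive D,\\
\langle\bfH,\Hess\varphi\rangle=E\dive\big(E^{-1}\bfH(d\varphi)\big).
\end{gathered}
\end{equation}
Given the first condition in~\eqref{bc}, the second says that $\langle D,u_i\rangle=2$ on $F_i$. Equivalently,
\begin{equation}\label{flux}
\iota_Ddv=-2\,d\nu\qquad\text{along }\del\Delta .
\end{equation}
For any smooth $\bfH$ satisfying~\eqref{bc}, integration by parts~\cite{D1,ZZ,Leg} gives
\begin{equation}\label{ibp}
2\int_{\del\Delta}\varphi\,d\nu+\int_\Delta\varphi\dive D\,dv=\int_\Delta\langle\bfH,\Hess\varphi\rangle\,dv .
\end{equation}
When $\varphi$ is convex and piecewise affine, its Hessian is read as a measure. Thus $S(G)-\zeta_\nu$ is orthogonal to the affine functions. Moreover, a positive definite $\bfH$ satisfying~\eqref{bc} and $-\dive D=\zeta_\nu$ forces $K$--stability. A solution of~\eqref{abreu} is unique up to an affine function~\cite{Gu,Leg}.

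We also use the projective covariance of the Hessian, which follows from the chain rule. If $f=1/x$ and $h=y/x$, then, as symmetric tensors,
\begin{equation}\label{proj}
\Hess_{(x,y)}(x\varphi)=x\,\Hess_{(f,h)}\varphi .
\end{equation}

\subsection{Dependence on the labeling}
For $\nu\in\bfS(\Delta)$, let $\bfH_\nu$ be the inverse Hessian of the solution. Put $\ell_i(\mu)=\det(v_{i+1}-v_i,\mu-v_i)$, so that $u_i=d\ell_i/\nu(F_i)$.

\begin{proposition}\label{analytic}
The set $\bfS(\Delta)$ is open, and $\nu\mapsto\bfH_\nu$ is real analytic with values in $C^k(\Delta)$, for every $k$.
\end{proposition}

\begin{proof}
Openness is due to Donaldson~\cite{D2}. We arrange the argument so that analyticity is visible. Writing $s_i=\nu(F_i)$, a symplectic potential has the form $G=\frac12\sum s_i^{-1}\ell_i\log\ell_i+\psi$ with $\psi$ smooth on $\Delta$, see~\cite{Ab2,ACGT}.

Away from the edges which do not contain $v_i$, pull functions back to an open subset of $\bC^2$ by $\ell_{i-1}=\frac12|Z_1|^2$, $\ell_i=\frac12|Z_2|^2$. These charts cover $\Delta$, do not depend on $\nu$, and require no lattice. Let $\mC^{k,\alpha}$ be the Banach space of functions on $\Delta$ which are $C^{k,\alpha}$ in the charts. We have $\del/\del\ell_i=X^{-1}\del/\del X$ with $X=\operatorname{Re}Z_2$, and likewise for $\ell_{i-1}$. By Hadamard's lemma these operators lose at most two derivatives, so $\mC^{2k,\alpha}\subset C^k(\Delta)$. The pull-back of $\Hess\psi$ is $\nabla^2\psi-\sum_a(\del\psi/\del\ell_a)\nabla^2\ell_a$, where $\nabla$ is the flat connection of $\bC^2$. It is therefore of class $C^{k+2,\alpha}$ when $\psi\in\mC^{k+4,\alpha}$.

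In the chart, the K\"ahler metric of $G$ is $g_\nu\big((1+P)(1-JPJ)^{-1}\cdot,\cdot\big)$. Here $g_\nu=s_{i-1}^{-1}|dZ_1|^2+s_i^{-1}|dZ_2|^2$, $J$ is the standard complex structure, and $g_\nu(P\cdot,\cdot)$ is the Hessian of $G$ with its two singular terms removed. The scalar curvature of this metric is $S(G)$. Hence $(\nu,\psi)\mapsto S(G)-\zeta_\nu$ is real analytic near a solution. We take $\psi$ in $\mC^{k+4,\alpha}$ modulo affine functions, and the values lie in the orthogonal complement of the affine functions in $\mC^{k,\alpha}$.

The derivative in $\psi$ is the Lichnerowicz operator $\psi\mapsto\sum\del_i\del_j(\bfH\Hess\psi\,\bfH)_{ij}$. It is elliptic in the charts and self-adjoint, and its kernel consists of the affine functions. So it is an isomorphism between these spaces, and the analytic implicit function theorem applies. The resulting metrics are extremal, hence smooth. By uniqueness, the local families agree.
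\end{proof}

\subsection{Algebraic functions}\label{ssAlg}
A pointwise limit of algebraic functions of degree at most $k$ is again one: normalize the coefficients of the relations and take a convergent subsequence. By taking a resultant, a linear combination of two such functions has degree bounded in terms of $k$. A continuous algebraic function is real analytic on a dense open set. Analytic algebraic germs are stable under field operations, differentiation, composition and inversion of maps.

\section{Half-plane structures and convex polygons}\label{secHalf}

\subsection{Half-plane structures}
In this subsection $z_1<\dots<z_n$ and $m_1,\dots,m_n>0$ are arbitrary, with $n\ge2$. Write $w=z+\sqrt{-1}\rho$ with $\rho>0$, and let $R_i=|w-z_i|$ and $\theta_i=\arg(w-z_i)\in(0,\pi)$. Put
\[
f=\sum_im_iR_i,\qquad h=-\sum_im_iz_iR_i,\qquad
Q=\sum_{i<j}\frac{m_im_j(z_j-z_i)^2}{R_iR_j}>0,
\]
so that~\eqref{moment} reads $x=1/f$, $y=h/f$. From now on $\nabla$ is the euclidean gradient in $(z,\rho)$. The operator
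\[
\mL=\del_z^2+\del_\rho^2-\rho^{-1}\del_\rho
\]
annihilates every $R_i$.

\begin{lemma}
We have
\begin{equation}\label{ident}
\frac{ff_\rho}{\rho}-|\nabla f|^2=Q,\qquad
dx\wedge dy=-\frac{df\wedge dh}{f^3}=\frac{\rho Q}{f^3}\,dz\wedge d\rho .
\end{equation}
\end{lemma}

\begin{proof}
Since $dR_i=\cos\theta_i\,dz+\sin\theta_i\,d\rho$, the first expression equals
\[
\sum_{i,j}m_im_j\left(\frac{R_i^2+R_j^2}{2R_iR_j}-\cos(\theta_j-\theta_i)\right),
\]
which is $Q$ by the law of cosines. For the second, use $dR_i\wedge dR_j=\sin(\theta_j-\theta_i)\,dz\wedge d\rho$ and
\begin{equation}\label{sine}
R_iR_j\sin(\theta_j-\theta_i)=\rho\,(z_j-z_i).\qedhere
\end{equation}
\end{proof}

So $(x,y)$ are local coordinates, and we may take Hessians with respect to them. When $S(G)=6x$, we put
\begin{equation}\label{defK}
K=x^3+x\langle D,dx\rangle-2\bfH(dx,dx).
\end{equation}

\begin{proposition}\label{local}
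The function $G$ of~\eqref{potential} satisfies
\begin{equation}\label{hess}
\Hess G=\frac{2Q}{f}(dz^2+d\rho^2),\qquad E=\frac{\rho^2}{4f^4},\qquad
D=\frac{f^3}{\rho Q}\nabla\Big(\frac{\rho}{f^2}\Big).
\end{equation}
Moreover $S(G)=6x$ and $K=0$. Finally, for $p=\del G/\del y$ and any function $\varphi$,
\begin{equation}\label{extra}
dp=\frac2\rho(f_\rho\,dz-f_z\,d\rho),\qquad
\big\langle\bfH,\Hess(\varphi/f)\big\rangle=\frac{\mL\varphi}{2Q}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta_i=-\log\tan(\theta_i/2)$, so that $\rho\,d\eta_i=\sin\theta_i\,dz-\cos\theta_i\,d\rho$. In a triangle with sides $a,b,c$, the half-angle formula gives $\del\Lambda/\del a=2\log\tan(A/2)$, where $A$ is the angle opposite to $a$. For $i<j$, the triangle $w,z_i,z_j$ has angles $\theta_i$ at $z_i$ and $\pi-\theta_j$ at $z_j$. Therefore
\[
d\Lambda(R_i,R_j,z_j-z_i)=2(\eta_j\,dR_i-\eta_i\,dR_j).
\]
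The function $\tilde G=fG$ thus satisfies
\[
d\tilde G=2\sum_{i,j}m_im_j(z_j-z_i)\eta_j\,dR_i=2\sum_jm_j\eta_j\,(z_j\,df+dh).
\]
In particular $p=\del\tilde G/\del h=2\sum m_j\eta_j$, which gives the formula for $dp$. Differentiating once more and using~\eqref{sine},
\[
\Hess_{(f,h)}\tilde G=2\sum_{i<j}m_im_j(z_j-z_i)(d\eta_j\,dR_i-d\eta_i\,dR_j)=2Q(dz^2+d\rho^2).
\]
Now~\eqref{proj}, \eqref{ident} and~\eqref{div} give~\eqref{hess}. In the coordinates $(f,h)$, the inverse Hessian of $\tilde G$ has determinant $\rho^2/4$ and the area element is $\rho Q\,dz\,d\rho$. So~\eqref{proj} and the last formula of~\eqref{div}, applied to $\tilde G$, give the second formula of~\eqref{extra}.

By $\mL f=0$ and~\eqref{ident},
\[
S(G)=-\frac{f^3}{\rho Q}(\del_z^2+\del_\rho^2)\frac{\rho}{f^2}
=\frac{6}{fQ}\Big(\frac{ff_\rho}{\rho}-|\nabla f|^2\Big)=\frac6f .
\]
Lastly,
\[
\langle D,dx\rangle=\frac{2|\nabla f|^2-ff_\rho/\rho}{Qf^2},\qquad
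\bfH(dx,dx)=\frac{|\nabla f|^2}{2Qf^3},
\]
so that $K=0$ by~\eqref{ident}.
\end{proof}

\subsection{The parameters of a polygon}

\begin{lemma}\label{polygon}
For an area labeling $\nu_\lambda$, the masses $s_i$ are positive, and the numbers~\eqref{param} satisfy $z_1<\dots<z_n$, $m_i>0$ and $\sum m_iz_i=0$. The map~\eqref{moment} sends the real axis homeomorphically onto $\del\Delta\setminus\{v_0\}$, with $z_i\mapsto v_i$. Along the real axis, $d\nu_\lambda=\frac12x^2dz$.
\end{lemma}

\begin{proof}
We have $s_0=\frac12x_1|\Delta|$ and $s_n=\frac12x_n|\Delta|$. Let $0<i<n$, and let $\delta=B_{i+1}-B_i>0$ be the area of the triangle $v_0v_iv_{i+1}$. Then
\[
s_i=x_i\delta-(x_{i+1}-x_i)B_i ,
\]
which is positive if $x_{i+1}=x_i$. If $x_{i+1}>x_i$, the line of $F_i$ meets $\{x=0\}$ at a point $o$. The triangle $v_0ov_i$ has area $x_i\delta/(x_{i+1}-x_i)$. It contains $\operatorname{conv}(v_0,\dots,v_i)$, whose area exceeds $B_i$, so $s_i>0$. The case $x_{i+1}<x_i$ follows by reversing the orientation.

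Run along $\del\Delta$ starting from $v_0$, and let $B$ be the area swept out from $v_0$ minus $\frac12|\Delta|$. Then $2\,dB=x\,dy-y\,dx$, the function $B$ is affine on each edge, and
\[
d\nu_\lambda=x\,dB-B\,dx .
\]
The function $z=2B/x$ satisfies $dz=2x^{-2}d\nu_\lambda>0$. It increases from $-\infty$ to $+\infty$ and equals $z_i$ at $v_i$.

Write $1/x=U(z)$ and $y/x=T(z)$ along the boundary. On $F_i$ the affine functions $x$ and $B$ are linearly independent, since $s_i\neq0$. So $1$ and $y$ are linear combinations of them, and $U$, $T$ are affine in $z$ there. The slope of $U$ is $(x_i-x_{i+1})/2s_i$. From $x^2dT=2\,dB=d(z/U)$ we get $T'=U-zU'$. Therefore the tangent vector $(U',T')$ jumps by $2m_i(1,-z_i)$ at $z_i$, and the determinant of the incoming and outgoing tangent vectors is
\[
-2m_i(z_iU'+T')=-2m_iU(z_i).
\]
This determinant is negative, because $\del\Delta$ turns left at $v_i$ and the map $(x,y)\mapsto(1/x,y/x)$ reverses orientation. Hence $m_i>0$.

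The function $U-\sum m_i|z-z_i|$ is affine on $\bR$. For large $|z|$ we have $U=|z|/|\Delta|$, so this function is given near $+\infty$ and $-\infty$ by two opposite affine expressions. It therefore vanishes, and $\sum m_iz_i=0$. Similarly, $T+\sum m_iz_i|z-z_i|$ is affine, and by the choice of $y$ it takes opposite constant values near $\pm\infty$. So it vanishes too. Thus $U$ and $T$ are the restrictions of $f$ and $h$ to the real axis.
\end{proof}

\section{First order deformations of half-plane structures}\label{secDef}

\subsection{A second order form of the Abreu equation}
In this subsection $G$ is any solution of~\eqref{abreu} with $\zeta_\nu$ nonconstant. We use affine coordinates $(\mu_1,\mu_2)=(x,y)$ with $\zeta_\nu=6x$, and $K$ is given by~\eqref{defK}. The next lemma is a toric version of identities of Derdzi\'nski~\cite{De}: the function $6K$ is the scalar curvature of $x^{-2}g$, and $\Hess\Phi$ encodes the Bach tensor.

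\begin{lemma}\label{bach}
There is $\Phi\in C^\infty(\Delta)$, unique up to an affine function of $x$, such that
$\del\Phi/\del y=K$ and $\langle\bfH,\Hess\Phi\rangle=0$.
\end{lemma}

\begin{proof}
Since $\dive D=-6x$, there is a function $\chi$ with $d\chi=-D_2\,dx+(3x^2+D_1)\,dy$. The vector field $V=(K,\;xD_2-2H_{12}+\chi)$ satisfies
\begin{equation}\label{dV}
dV_i=x\,dD_i-2\,dH_{1i}+(3x^2+D_1)\,d\mu_i,\qquad i=1,2 .
\end{equation}
Taking the trace gives $\dive V=0$, so $V=(\del\Phi/\del y,-\del\Phi/\del x)$ for some $\Phi$.

In the coordinates $\xi_i=\del G/\del\mu_i$ we have $\del/\del\xi_i=\sum_jH_{ij}\del/\del\mu_j$. Thus $D_i=\del\log E/\del\xi_i$, $H_{1i}=\del x/\del\xi_i$ and $\del\mu_i/\del\xi_j=H_{ij}$. By~\eqref{dV} it follows that $\del V_1/\del\xi_2=\del V_2/\del\xi_1$, which is the equation $\langle\bfH,\Hess\Phi\rangle=0$. Uniqueness holds because $H_{11}>0$ on $\mathring\Delta$.
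\end{proof}

Put $p=\del G/\del y$, and let the subscripts $x,p$ denote derivatives in the coordinates $(x,p)$. As vector fields these are $\del/\del x+(H_{12}/H_{11})\,\del/\del y$ and $(E/H_{11})\,\del/\del y$. Where $x>0$, define
\begin{equation}\label{hodo}
f=\frac1x,\qquad \rho=\frac{2\sqrt E}{x^2},\qquad
z=xy_x-y-\frac{(\log E)_p}{x}-\frac{\Phi_x}{x^2}-\frac{2\Phi}{x^3}.
\end{equation}
For $\Phi=0$, the following lemma is Ward's transformation~\cite{Wa}.

\begin{lemma}\label{ward}
With $\rho_f=-x^2\rho_x$, we have
\begin{equation}\label{dz}
dz=\tfrac12\rho\rho_f\,dp-\big(2\rho_p/\rho+6f^2\Phi\big)\,df .
\end{equation}
Where $(z,\rho)$ are coordinates, put $W=f_\rho p_z-f_zp_\rho$. Then \eqref{dz} is equivalent to
\begin{equation}\label{pz}
p_z=2f_\rho/\rho,\qquad p_\rho=-2f_z/\rho+6f^2\Phi W .
\end{equation}
Consequently $\mL f=3\rho\,\del_z(f^2\Phi W)$.
\end{lemma}

\begin{proof}
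In the coordinates $(x,p)$ we have $\bfH=y_p^{-1}(E\,\del_x\otimes\del_x+\del_p\otimes\del_p)$ and $dx\wedge dy=y_p\,dx\wedge dp$. By~\eqref{div}, the equations $S(G)=6x$ and $\del\Phi/\del y=K$ become
\begin{equation}\label{toda}
E_{xx}+(\log E)_{pp}=-6xy_p,\qquad \Phi_p=x^3y_p+xE_x-2E .
\end{equation}
Also $\langle\bfH,\Hess\varphi\rangle=0$ becomes $\varphi_{xx}=-(\varphi_p/E)_p$. This holds for $\varphi=y$ and for $\varphi=\Phi$, so
\begin{equation}\label{toda2}
\Phi_{xx}=x^3y_{xx}-x(\log E)_{xp}.
\end{equation}
Differentiate the formula for $z$ in $p$ using~\eqref{toda}, and in $x$ using~\eqref{toda2}. All the terms containing $y$ cancel, and we are left with
\[
z_p=-\frac{E_x}{x^2}+\frac{4E}{x^3}=\tfrac12\rho\rho_f,\qquad
z_x=\frac{(\log E)_p}{x^2}+\frac{6\Phi}{x^4}.
\]
This is~\eqref{dz}. Its exterior products with $df$ and $dp$ are the two equations~\eqref{pz}. The last assertion is the identity $\del_\rho p_z=\del_zp_\rho$.
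\end{proof}

\subsection{The elliptic obstruction}
We return to $f=\sum m_iR_i$.

\begin{lemma}\label{elliptic}
Let $n\ge4$ and $\Psi=c_0+\sum c_iR_i$, with constant coefficients. If the equation
\begin{equation}\label{lin}
\mL\varphi=6\,\del_z\big(f\Psi|\nabla f|^2\big)
\end{equation}
has an algebraic solution on some open set, then $c_i/m_i$ is independent of $i\ge1$.
\end{lemma}

\begin{proof}
Treat $w$ and $t=\bar w$ as independent variables. Then~\eqref{lin} reads
\begin{equation}\label{lin2}
\varphi_{wt}+\frac{\varphi_w-\varphi_t}{2(w-t)}=6(\del_w+\del_t)(f\Psi f_wf_t).
\end{equation}
Choose four distinct indices $i,a,b,c$, and let $\bK$ be an algebraic closure of $\bC(t)$. By the Newton--Puiseux theorem, the field generated over $\bC(w,t)$ by $\varphi$ and the $R_j$ embeds in the field of Puiseux series in $\tau=w-z_i$ over $\bK$. The embedding commutes with $\del_w$ and $\del_t$, since derivations extend uniquely to algebraic extensions.

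We have $R_i=e\,\tau^{1/2}$ with $e^2=t-z_i$. For $j\ne i$, $R_j$ is a power series in $\tau$ whose constant term $r_j$ satisfies $r_j^2=(z_i-z_j)(t-z_j)$. Let $f_*=\sum_{j\ne i}m_jr_j$ and $\Psi_*=c_0+\sum_{j\ne i}c_jr_j$. With a prime denoting $d/dt$, the right-hand side of~\eqref{lin2} is
\[
-\tfrac32\,m_i\,e\,f_*\Psi_*f_*'\;\tau^{-3/2}+\text{higher powers of }\tau .
\]
The left-hand side sends a term $\gamma\tau^k$ to $k\,e\,(\gamma/e)'\,\tau^{k-1}$ plus terms in $\tau^k,\tau^{k+1},\dots$

Consider the lowest term $\gamma\tau^k$ of $\varphi$ with $k\in\frac12+\mathbb Z$. If $k\le-\frac32$, then $\gamma/e$ is constant. We can remove this term by subtracting a multiple of $\del_z^{\,1/2-k}R_i$, which lies in the kernel of $\mL$. After finitely many steps no such term remains. The coefficient $\gamma$ of $\tau^{-1/2}$ then satisfies $(\gamma/e)'=3m_if_*\Psi_*f_*'$. Hence
\[
f_*^2\Psi_*'=(f_*^2\Psi_*)'-2f_*\Psi_*f_*'
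\]
has a primitive in $\bK$. Taking a trace, it has one in $\bC(t)(r_j:j\neq i)$.

The square-free monomials in the $r_j$ form a basis of this field over $\bC(t)$, and $d/dt$ preserves the line spanned by each of them. Compare the components along $r_ar_br_c$ and divide by $m_am_bm_c$. We obtain $q\in\bC(t)$ with
\[
q'+\frac q2\sum_{j\in\{a,b,c\}}\frac1{t-z_j}=\sum_{j\in\{a,b,c\}}\frac{c_j/m_j}{t-z_j}.
\]
A pole of $q$ of order $k\ge1$ would give a pole of order $k+1$ on the left, because $-k$ and $\frac12-k$ are nonzero. So $q$ is a polynomial. If its degree were $k\ge1$, the left-hand side would be of exact order $t^{k-1}$ at infinity, whereas the right-hand side tends to $0$. So $q$ is constant, and $c_a/m_a=c_b/m_b=c_c/m_c=q/2$. Since $n\ge4$, the triple $a,b,c$ is arbitrary.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{polygon}, Proposition~\ref{local} applies to the parameters~\eqref{param}. It remains to study the map~\eqref{moment} and the behavior of $\bfH$ at the boundary.\\

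\noindent{\bf Step 1.} Fix $1\le i\le n$ and put $a=R_i+z-z_i$, $b=R_i-z+z_i$. This identifies the closed half-plane with the quadrant $a,b\ge0$, and
\[
\rho^2=ab,\qquad R_i=\frac{a+b}2,\qquad z-z_i=\frac{a-b}2 .
\]
Away from the points $z_j$ with $j\ne i$, the functions $f$, $h$ and $R_iQ$ are analytic in $(a,b)$, and $f$ and $R_iQ$ are positive. From~\eqref{ident} and~\eqref{hess},
\begin{equation}\label{corner}
dx\wedge dy=\frac{R_iQ}{2f^3}\,da\wedge db,\qquad
\Hess G=\frac{R_iQ}{f}\Big(\frac{da^2}{a}+\frac{db^2}{b}\Big).
\end{equation}

\noindent{\bf Step 2.} Near infinity, put $\hat w=-1/w$ and $\hat R_j=|1+z_j\hat w|=|\hat w|R_j$. Define $\hat f,\hat h,\hat Q$ like $f,h,Q$, with $\hat R_j$ in place of $R_j$. Let $a,b=|\hat w|\pm\operatorname{Re}\hat w$. Near $\hat w=0$ the functions $\hat f,\hat h,\hat Q$ are analytic in $(a,b)$, with $\hat f,\hat Q>0$. So are $x=|\hat w|/\hat f$ and $y=\hat h/\hat f$, which both vanish at $\hat w=0$ because $\sum m_jz_j=0$. We have $Q=|\hat w|^2\hat Q$, $\rho=\operatorname{Im}\hat w/|\hat w|^2$ and $|dw|=|d\hat w|/|\hat w|^2$. Therefore
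\begin{equation}\label{corner2}
dx\wedge dy=\frac{\hat Q}{2\hat f^3}\,da\wedge db,\qquad
\Hess G=\frac{\hat Q}{\hat f}\Big(\frac{da^2}{a}+\frac{db^2}{b}\Big).
\end{equation}

\noindent{\bf Step 3.} The map~\eqref{moment} is thus continuous on the closed disc $\{\rho\ge0\}\cup\{\infty\}$. It sends the boundary homeomorphically onto $\del\Delta$, preserving orientation, and has positive Jacobian inside. By degree theory, each point of $\mathring\Delta$ has exactly one preimage and points outside $\Delta$ have none. Being open on the interior, the map sends no interior point to $\del\Delta$. So it is a homeomorphism onto $\Delta$ and a diffeomorphism on the interior.

By~\eqref{corner} and~\eqref{corner2}, the pairs $(a,b)$ are smooth coordinates on $\Delta$, up to the boundary, whose domains cover $\del\Delta$. In each of them $\bfH$ is a smooth positive multiple of $a\,\del_a\otimes\del_a+b\,\del_b\otimes\del_b$. Hence $\bfH$ is smooth on $\Delta$, annihilates $u_i$ on $F_i$, and is positive along the open edges. By~\eqref{ident} and~\eqref{hess}, along $\rho=0$,
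\[
\iota_Ddv=-\del_\rho(\rho/f^2)\,dz=-x^2dz=-2\,d\nu_\lambda .
\]
This is~\eqref{flux}, so $G\in\mS(\Delta,\nu_\lambda)$. As $S(G)=6\lambda$ is affine, it equals $\zeta_{\nu_\lambda}$. Stability follows from~\eqref{ibp}.\\

\noindent{\bf Step 4.} Explicitly,
\[
\bfH=\frac{f}{2Q}\,(\del_z\mu\otimes\del_z\mu+\del_\rho\mu\otimes\del_\rho\mu).
\]
So $\mu_1,\mu_2,H_{ij}$ are rational functions of $z,\rho,R_1,\dots,R_n$, of degrees bounded in terms of $n$. There are more than $k^3/6$ monomials of degree at most $k$ in these three functions. After clearing denominators they lie in a space of dimension $O(k^2)$, since each $R_j^2$ is a polynomial in $z,\rho$. Hence the solution is algebraic, of degree bounded in terms of $d$ only. \qed

\subsection{Proof of Theorem~\ref{rigid}}
Let $\Pi\subset\bR^d$ be the plane of the measures $\nu_{\lambda'}$ with $\lambda'(v_0)=0$. Near $\nu_\lambda$ it consists of area labelings. For $\dot\nu\in\bR^d$, consider the solutions attached to $\nu_\lambda+\varepsilon\dot\nu$ by Proposition~\ref{analytic}. A dot will denote the derivative at $\varepsilon=0$, taken at a fixed point of $\Delta$.

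\begin{proposition}\label{infin}
If $d\ge5$ and the entries of $\dot\bfH$ are algebraic, then $\dot\nu\in\Pi$.
\end{proposition}

\begin{proof}
For small $\varepsilon$, apply Section~\ref{secDef} in the coordinates $(x,y)$, where $6x$ is the extremal affine function of $\nu_\lambda+\varepsilon\dot\nu$ and $y$ is kept fixed. Normalize $\Phi$ by $\Phi=\del\Phi/\del x=0$ at a fixed interior point. By its construction, $\Phi$ depends smoothly on $\varepsilon$ in every $C^k(\Delta)$. At $\varepsilon=0$ we have $K=0$, hence $\Phi=0$.\\

\noindent{\bf Step 1.} We identify $\dot\Phi$. It satisfies $\langle\bfH,\Hess\dot\Phi\rangle=0$ on $\Delta$. On an open edge, $\bfH$ is a positive multiple of the square of the edge direction, so $\dot\Phi$ is affine on each edge. By the maximum principle, a solution of this equation which is continuous on $\Delta$ and affine on the edges is determined by its $d$ values at the vertices.

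The $d$ linearly independent functions $1/f,R_1/f,\dots,R_n/f$ are such solutions. Indeed, they satisfy the equation by~\eqref{extra}, and they are continuous at $w=\infty$. On an edge each $R_j$ is affine in $z$, hence a linear combination of $1,f,h$, so $R_j/f$ is affine in $(x,y)$ there. We conclude that
\[
\dot\Phi=\Psi/f,\qquad \Psi=c_0+\sum c_iR_i .
\]
In particular $\dot\Phi$ is algebraic.\\

\noindent{\bf Step 2.} We show that $\dot K=0$. On a small disc in $\mathring\Delta$, consider the functions $f,\rho,z$ of~\eqref{hodo}. At $\varepsilon=0$, $\rho$ is the half-plane coordinate, by~\eqref{hess}. The other half-plane coordinate satisfies~\eqref{pz} by~\eqref{extra}, hence also~\eqref{dz}. So it differs from the function $z$ of~\eqref{hodo} by a constant, which we subtract.

For small $\varepsilon$, the pair $(z,\rho)$ is therefore a coordinate system. The derivative of $f$ in $\varepsilon$ at fixed $(z,\rho)$ is
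\[
\varphi=\dot f-f_z\dot z-f_\rho\dot\rho .
\]
The expressions~\eqref{hodo} are algebraic in $x$, $y$, $\bfH$, $\Phi$ and their first derivatives. As $\bfH$, $\dot\bfH$ and $\dot\Phi$ are algebraic, $\varphi$ is an algebraic function of $(z,\rho)$, after shrinking the disc.

Differentiate $\mL f=3\rho\,\del_z(f^2\Phi W)$ at $\varepsilon=0$, where $\Phi=0$ and $W=2|\nabla f|^2/\rho$. We find that $\varphi$ solves~\eqref{lin}. Since $n=d-1\ge4$, Lemma~\ref{elliptic} gives $\Psi=c_0+cf$ for a constant $c$. Hence $\dot\Phi=c_0x+c$ and $\dot K=\del\dot\Phi/\del y=0$.\\

\noindent{\bf Step 3.} We evaluate $\dot K$ at the vertices, where $\bfH$ vanishes for all $\varepsilon$. At $v_0$, \eqref{defK} gives $0=\dot x(v_0)\langle D,dx\rangle(v_0)$. The second factor is positive, because $dx$ is a positive combination of $u_0$ and $u_n$. So $\dot x(v_0)=0$.

The direction $\nu_{\dot x}\in\Pi$ produces the same $\dot x$. It also has $\dot K=0$, since $K$ vanishes for all area labelings. After subtracting it, we may assume that $\dot x=0$ and $\dot K=0$, and we must show that $\dot\nu=0$.

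At $v_i$, $1\le i\le n$, we now get $\langle\dot D,dx\rangle=0$. By~\eqref{flux}, $d\dot\nu$ is the same multiple of $dx$ on the two edges through $v_i$. Thus $d\dot\nu=\alpha\,dx$ on the chain of edges where $x$ increases, and $d\dot\nu=\beta\,dx$ on the chain where $x$ decreases. It vanishes on an edge where $x$ is constant, if there is one. As $\dot x=0$, the measure $\dot\nu$ annihilates the affine functions. Testing on $1$ gives $\alpha=\beta$, and testing on $y$ gives $\alpha|\Delta|=0$.
\end{proof}

Suppose that part (1) of Theorem~\ref{rigid} fails. Then there are labelings $\nu_j\notin\Pi$ tending to $\nu_\lambda$ whose solutions are algebraic of degree at most $k$. Let $\nu_j'$ be the orthogonal projection of $\nu_j$ to $\Pi$, which is an area labeling for large $j$. Along a subsequence, $(\nu_j-\nu_j')/|\nu_j-\nu_j'|$ tends to a unit vector $\dot\nu\perp\Pi$. By Proposition~\ref{analytic},
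\[
\frac{\bfH_{\nu_j}-\bfH_{\nu_j'}}{|\nu_j-\nu_j'|}\longrightarrow\dot\bfH .
\]
By Step 4 of the proof of Theorem~\ref{main} and \S\ref{ssAlg}, these quotients are algebraic of bounded degree. So $\dot\bfH$ is algebraic, which contradicts Proposition~\ref{infin}.

For part (2), observe that $H_{ij}$ is algebraic of degree at most $k$ exactly when the monomials of degree at most $k$ in $\mu_1,\mu_2,H_{ij}$ have zero Gram determinant in $L^2(\Delta)$. These determinants are real analytic in $\nu$. By part (1), their common zero set contains no neighborhood of $\nu_\lambda$. It is therefore a proper analytic subset of the component, and it remains to take the union over $k$. \qed

\section{Geometric applications}

\subsection{Extremal toric orbifolds}

\begin{proof}[Proof of Corollary~\ref{corOrb}]
Suppose that the vertices lie in $\mathbb Z^2$, and take $\lambda$ with rational coefficients. The masses $s_i$ are then rational, so the normals $u_i=d\ell_i/s_i$ generate a lattice. By~\cite{LT}, the labeled polygon defines a compact symplectic toric orbifold, whose second Betti number is $d-2$. By~\cite[Proposition 1]{ACGT}, the potential~\eqref{potential} defines a K\"ahler metric on it. This metric is extremal because its scalar curvature $6\lambda$ is affine. There are infinitely many rational rays of functions $\lambda$. They give non-proportional labelings, since $\zeta_{\nu_\lambda}=6\lambda$.
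\end{proof}

\begin{example}
The pentagon with vertices $(0,0)$, $(2,0)$, $(2,1)$, $(1,2)$, $(0,2)$ is the anticanonical polygon of the blow-up of $\mathbb{CP}^2$ at two points. For $\lambda=\mu_1+\mu_2$ we find $y=\frac12(\mu_2-\mu_1)$ and
\[
(s_i)=\tfrac14(14,15,18,15,14),\quad (z_i)=\tfrac14(-7,-2,2,7),\quad (m_i)=\tfrac1{105}(8,7,7,8).
\]
Formulas~\eqref{moment} and~\eqref{potential} give an extremal metric with scalar curvature $6(\mu_1+\mu_2)$ on a toric orbifold with five fixed points.
\end{example}

\subsection{Stable labelings}
Conditions~\eqref{flux} and~\eqref{abreu} are linear in $(\bfH,\nu)$, a fact which is central in~\cite{Leg}. It allows us to combine the cones based at different vertices.

\begin{corollary}
On any convex polygon, every finite sum $\nu=\sum_j\nu_{\lambda_j}$ of area labelings, based at arbitrary vertices, is $K$--stable, and $\zeta_\nu=6\sum_j\lambda_j$. Every affine function which is positive on $\Delta$ is the extremal affine function of such a labeling.
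\end{corollary}

\begin{proof}
The explicit tensor $\sum_j\bfH_{\nu_{\lambda_j}}$ is positive definite. It satisfies~\eqref{bc} for $\nu$, and $-\dive D=6\sum_j\lambda_j$. The first assertion follows from~\eqref{ibp}. A positive affine function can be written $\sum c_i\ell_i$ with all $c_i>0$. It is the sum of the functions $\frac12(c_{i-1}\ell_{i-1}+c_i\ell_i)$, with indices modulo $d$. Each of these is nonnegative on $\Delta$ and vanishes only at $v_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab1} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998).

\bibitem{Ab2} M. Abreu, \emph{K\"ahler metrics on toric orbifolds}, J. Differential Geom. 58 (2001).

\bibitem{AC} V. Apostolov, D. Calderbank, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. 379 (2021).

\bibitem{ACG} V. Apostolov, D. Calderbank, P. Gauduchon, \emph{Ambitoric geometry II: extremal toric surfaces and Einstein $4$-orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

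\bibitem{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon, C. T{\o}nnesen-Friedman, \emph{Hamiltonian $2$-forms in K\"ahler geometry, II. Global classification}, J. Differential Geom. 68 (2004).

\bibitem{AL} B. Araneda, J. Lucietti, \emph{All toric Hermitian ALE gravitational instantons}, preprint (2025).

\bibitem{BG} O. Biquard, P. Gauduchon, \emph{On toric Hermitian ALF gravitational instantons}, Comm. Math. Phys. 399 (2023).

\bibitem{Br} R. Bryant, \emph{Bochner--K\"ahler metrics}, J. Amer. Math. Soc. 14 (2001).

\bibitem{CP} D. Calderbank, H. Pedersen, \emph{Selfdual Einstein metrics with torus symmetry}, J. Differential Geom. 60 (2002).

\bibitem{CLS} B. Chen, A.-M. Li, L. Sheng, \emph{Extremal metrics on toric surfaces}, Adv. Math. 340 (2018).

\bibitem{De} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. 49 (1983).

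\bibitem{D1} S. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002).

\bibitem{D2} S. Donaldson, \emph{Extremal metrics on toric surfaces: a continuity method}, J. Differential Geom. 79 (2008).

\bibitem{D3} S. Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. 19 (2009).

\bibitem{D4} S. Donaldson, \emph{A generalised Joyce construction for a family of nonlinear partial differential equations}, J. G\"okova Geom. Topol. 3 (2009).

\bibitem{Gu} D. Guan, \emph{On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles}, Math. Res. Lett. 6 (1999).

\bibitem{J} D. Joyce, \emph{Explicit construction of self-dual $4$-manifolds}, Duke Math. J. 77 (1995).

\bibitem{Leg} E. Legendre, \emph{Toric geometry of convex quadrilaterals}, J. Symplectic Geom. 9 (2011); arXiv:0909.4512.

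\bibitem{LT} E. Lerman, S. Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{Li} M. Li, \emph{On $4$-dimensional Ricci-flat ALE manifolds}, preprint (2023).

\bibitem{Pu} R. P\'u\v{c}ek, \emph{Factorization structures, cones, and polytopes}, arXiv:2311.07328.

\bibitem{Tod} P. Tod, \emph{One-sided type-D Ricci-flat metrics}, preprint (2020).

\bibitem{Wa} R. Ward, \emph{Einstein--Weyl spaces and $SU(\infty)$ Toda fields}, Classical Quantum Gravity 7 (1990).

\bibitem{ZZ} B. Zhou, X. Zhu, \emph{$K$-stability on toric manifolds}, Proc. Amer. Math. Soc. 136 (2008).

\end{thebibliography}

\end{document}
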